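\documentclass[11pt]{amsart}
\usepackage{amssymb,tikz-cd}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\makeatletter
\let\c@equation\c@thm
\makeatother

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\tC}{\widetilde{\mathcal{C}}}
\newcommand{\sma}{\wedge}
\newcommand{\Pol}[1]{\mathcal{P}^{\X}_{#1}}
\newcommand{\asm}{\mathrm{Asm}}
\newcommand{\tr}{\mathrm{tr}}

\title{Trees and homotopy orbits in scissors congruence $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

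\begin{document}

\begin{abstract}
Scissors congruence $K$-theory is a homotopy orbit spectrum. This is a consequence of a theorem of Bohmann, Gerhardt, Malkiewich, Merling and Zakharevich, that the $K$-theory of categories with covering families commutes with homotopy orbits for every discrete group.

In this paper we give a short proof of their theorem by counting cells. A simplex in the nerve of the category of covers is a forest, and at spectrum level $k$ the labels on a forest with $n$ roots form a cell of dimension $nk$. So only trees matter stably, and for trees the theorem reduces to a unique lifting property.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A scissors congruence between polytopes combines two operations, cutting into pieces and moving the pieces. At the level of abelian groups these are easy to separate. If $G$ is a group of isometries of a Euclidean, spherical or hyperbolic geometry $\X$, then the scissors congruence group $\mathcal P(\X,G)$ is the group of $G$-coinvariants of $\mathcal P(\X,1)$, in which only cutting is allowed.

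Zakharevich \cite{Zak} realized $\mathcal P(\X,G)$ as $\pi_0$ of a spectrum $K(\Pol{G})$. In \cite{BGMMZ}, Bohmann, Gerhardt, Malkiewich, Merling and Zakharevich showed that cutting and moving can be separated in this spectrum as well. They work with any category with covering families $\C$ on which $G$ acts, and form a category $\C_{hG}$ in which the pieces of a cover may be moved independently by $G$. We give a new proof of their main result \cite[Theorem 1.1]{BGMMZ}, for the same map and in the same generality.

\begin{thm}[Homotopy orbit theorem]\label{main}
Let a discrete group $G$ act on a category with covering families $\C$. Then the assembly map
\[ \asm\colon K(\C)_{hG}\longrightarrow K(\C_{hG}) \]
is $(2k-1)$-connected at each spectrum level $k\geq 1$. In particular, it is an equivalence of spectra.
\end{thm}

As explained in \cite{BGMMZ}, this is a relative of Thomason's theorem on homotopy colimits of permutative categories \cite{Tho82}. The only direct proof we know of in the literature is the original one. It factors each morphism as a move followed by a cover, arranges the factors in a double category, and compares this with $K(\C_{hG})$ through a second double category and Waldhausen's swallowing lemma. A third double category models $K(\C)_{hG}$. The remaining comparison requires $K$-theory to preserve infinite wedges, which is proved using weak products of categories, spaces and spectra.

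The proof below needs none of these steps, and it does not use \cite{Tho82} or even the fact that the $\Gamma$-space defining $K(\C)$ is special. We replace $\C$ by an equivalent category $\tC$ on which $G$ acts freely with quotient $\C_{hG}$, and factor the assembly map as
\[ K(\C)_{hG}\longrightarrow K(\tC)/G\longrightarrow K(\C_{hG}). \]
The first map is a level equivalence because the action is free. For the second, we observe that below dimension $2k$ the $k$th space of a $K$-theory spectrum sees only the iterated covers of a \emph{single} object (Lemma~\ref{cells}). Such an iterated cover in $\C_{hG}$ lifts to $\tC$, uniquely up to the action of $G$ (Lemma~\ref{lifting}).

Specializing to polytopes gives the statement on which the computations of \cite{Mal} are based.

\begin{cor}\label{polytopes}
For any group $G$ of isometries of $\X$, the map $K(\Pol{1})_{hG}\to K(\Pol{G})$ is an equivalence.
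\end{cor}

The second theorem of \cite{BGMMZ} relates the assembly map to a trace, which has since been refined to a Dennis trace by Agarwal and Bilas \cite{AB}. For completeness we check this relation in Section~\ref{sec:trace}. The formula used there is that of \cite{BGMMZ}, and we claim no novelty for that section.

\begin{thm}[Compatibility with the trace]\label{trace}
Let $\mu$ be an equivariant measure on $\C$ with values in a $\Z[G]$-module $M$, and let $\mu_*\colon K(\C)\to HM$ be the induced map. In the stable homotopy category there is a natural, explicit map $\tr\colon K(\C_{hG})\to (HM)_{hG}$ with $\tr\circ\asm=(\mu_*)_{hG}$. It induces homomorphisms $K_n(\C_{hG})\to H_n(G;M)$.
\end{thm}

\begin{rmk}
Both ingredients of our proof have classical sources. The category $\tC$ is the case for groups of the resolution in Thomason's proof that the Grothendieck construction models the homotopy colimit \cite{Tho79}. Lemma~\ref{lifting} does for trees what that proof does for chains of morphisms. Filtering by the number of labels to get a stable range is familiar from proofs of the Barratt--Priddy--Quillen theorem, such as \cite{BE}; see \cite{Lyd} for related estimates for $\Gamma$-spaces. Trees also generate the chain complex of Ba\v{s}i\'c and Nikolaus \cite{BN}, which computes the homology of the $K$-theory spectrum of a dendroidal set. Our contribution is to notice that the resolution and the filtration together suffice to prove Theorem~\ref{main}.
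\end{rmk}

\subsection*{Conventions and standard facts}
Spaces are compactly generated weak Hausdorff. An equivalence of spectra is a map inducing isomorphisms on the groups $\pi_nE=\operatorname{colim}_k\pi_{n+k}E_k$. A map of spaces or simplicial sets is \emph{$m$-connected} if it is bijective on $\pi_i$ for $i<m$ and surjective on $\pi_m$, at all basepoints. We write $EG$ for the contractible simplicial set with $E_pG=G^{p+1}$, whose faces and degeneracies omit and repeat coordinates. The group $G$ acts on it by left multiplication, and $E_{hG}=(|EG|_+\sma E)/G$ is formed one spectrum level at a time.

Apart from elementary properties of cell attachments and nerves, the proof of Theorem~\ref{main} uses two standard facts.
\begin{itemize}
\item[(R)] Let $Y\to Z$ be a map of bisimplicial sets, and let $m\leq\infty$. If $Y_{p,\bullet}\to Z_{p,\bullet}$ is $m$-connected for all $p$, then $|Y|\to|Z|$ is $m$-connected.
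\item[(F)] Let $G$ act on based simplicial sets $Y$ and $Z$, freely away from the basepoint. If a based $G$-map $Y\to Z$ is a weak equivalence, then so is $Y/G\to Z/G$.
\end{itemize}
Fact (R) is \cite[Theorem 2.2 and Lemma 2.4]{ERW}. It is stated there for the fat realization, which for bisimplicial sets is equivalent to the usual one \cite[Proposition A.1]{Seg}. Fact (F) is a case of the equivariant Whitehead theorem \cite[Section I.3]{May}, since every nontrivial subgroup fixes only the basepoints.

\section{Covering families and their $K$-theory}

In this section we recall the definitions of \cite[Section 2]{BGMMZ}, which extend those of \cite{Zak}.

\begin{df}
A \emph{category with covering families} is a small category $\C$ in which certain finite, possibly empty, families $\{A_i\to B\}_{i\in I}$ are said to \emph{cover} $B$. We require that $\{1_B\}$ covers $B$, and that if $\{B_j\to C\}_j$ and each $\{A_{ij}\to B_j\}_i$ are covers, then so is the family of composites $\{A_{ij}\to C\}_{i,j}$. An \emph{action} of a group on $\C$ is a strict left action by functors that preserve covers.
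\end{df}

\begin{rmk}
In \cite{BGMMZ} the category $\C$ also has a base object. However, $K(\C)$ is built only from the full subcategory $\C^\circ$ on the remaining objects and the covers lying in it. A group action preserves $\C^\circ$, and $(\C_{hG})^\circ=(\C^\circ)_{hG}$. We therefore lose no generality by omitting the base object: our $\C$ is their $\C^\circ$.
\end{rmk}

\begin{ex}
The objects of $\Pol{G}$ are the nonempty polytopes in $\X$, that is, the nonempty finite unions of top-dimensional simplices. A morphism $P\to Q$ is an element $g\in G$ with $gP\subseteq Q$. A family $\{g_i\colon P_i\to Q\}$ covers if the $g_iP_i$ have disjoint interiors and union $Q$.
\end{ex}

\begin{df}
The \emph{category of covers} $\W(\C)$ has as objects the tuples $\{A_i\}_{i\in I}$ of objects of $\C$. To keep it small, we take $I$ to be a finite subset of $\mathbb N$. A morphism $\{A_i\}_{i\in I}\to\{B_j\}_{j\in J}$ consists of a function $f\colon I\to J$ and morphisms $f_i\colon A_i\to B_{f(i)}$, such that $\{f_i\}_{i\in f^{-1}(j)}$ covers $B_j$ for every $j\in J$.

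Let $X$ be a finite based set and put $X^\circ=X\setminus\{*\}$. An object of $\W(X\sma\C)$ is an object $\{A_i\}_{i\in I}$ of $\W(\C)$ with a \emph{label} $x_i\in X^\circ$ on each entry. The morphisms are those of $\W(\C)$ for which $i$ and $f(i)$ always have the same label. The basepoint is the empty tuple. A based map $X\to Y$ acts by changing the labels and then deleting the entries whose label has become $*$.
\end{df}

Let $S^k_\bullet$ be the $k$-fold smash power of the simplicial circle. A functor $F$ from finite based sets to based simplicial sets with $F(*)=*$ determines a spectrum with $k$th space $|F(S^k_\bullet)|$, and a natural transformation determines a map of spectra \cite{Seg,BF}.

\begin{df}
The spectrum $K(\C)$ is the one determined by $X\mapsto N_\bullet\W(X\sma\C)$. Thus
\[ K(\C)_k=\bigl|\,[p,q]\mapsto N_p\W(S^k_q\sma\C)\,\bigr|. \]
\end{df}

A cover-preserving functor induces a map on $K$-theory by acting on each entry of a tuple. It changes neither the index sets nor the labels. In particular, this describes how a group acting on $\C$ acts on $K(\C)$.

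\section{Forests}

In this section we fix the nerve degree $p$ and count the cells of $|N_p\W(S^k_\bullet\sma\D)|$, for any category with covering families $\D$.

\begin{df}
A \emph{$p$-forest} in $\D$ is a $p$-simplex
\[ \sigma=(a_0\leftarrow a_1\leftarrow\dots\leftarrow a_p) \]
of $N_\bullet\W(\D)$. Its set of \emph{roots} $R(\sigma)$ is the index set of $a_0$. A \emph{$p$-tree} is a $p$-forest with exactly one root, and $T_p(\D)$ is the set of $p$-trees.
\end{df}

We do not identify forests that differ by reindexing. Each entry of each $a_j$ lies over exactly one root, so a forest splits into one tree for each root. In a labelled forest, every entry carries the label of its root. Hence
\begin{equation}\label{labels}
N_p\W(X\sma\D)=\coprod_{p\text{-forests }\sigma}(X^\circ)^{R(\sigma)}.
\end{equation}
The only forest without roots is the empty one, which gives the basepoint. Together with the labelled trees it forms a copy of $T_p(\D)_+\sma X$.

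\begin{lem}\label{cells}
Let a group $H$ act on $\D$. For $p\geq0$ and $k\geq1$, the inclusion
\[ (T_p(\D)/H)_+\sma S^k_\bullet\longrightarrow N_p\W(S^k_\bullet\sma\D)/H \]
is $(2k-1)$-connected.
\end{lem}

\begin{proof}
Since $H$ changes neither index sets nor labels, the simplices of the target are described by \eqref{labels}, with $\sigma$ now running over one representative of each orbit of $p$-forests. Let $F_n$ consist of the simplices with at most $n$ roots. As $p$ is fixed, the simplicial operators only relabel and delete trees, so $F_n$ is a simplicial subset. The source of our map is $F_1$, and its target is $\bigcup_nF_n$.

For each representative $\sigma$ with $n$ roots there is a simplicial map
\[ (S^k_\bullet)^{R(\sigma)}\longrightarrow F_n, \]
which labels the trees of $\sigma$ by the coordinates and deletes those labelled $*$. It carries the fat wedge, where some coordinate is $*$, into $F_{n-1}$. By \eqref{labels}, these maps together carry the simplices outside the fat wedges bijectively to the simplices of $F_n$ outside $F_{n-1}$. So $F_n$ is obtained from $F_{n-1}$ by gluing on these products along their fat wedges.

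A product of $n$ spheres of dimension $k$ is obtained from its fat wedge by attaching one cell of dimension $nk$. The realization of the target is therefore obtained from $|F_1|$ by attaching cells of dimensions $2k,3k,4k,\dots$.
\end{proof}

\section{Homotopy orbit categories as quotients}

From now on $G$ acts on $\C$. We recall the category $\C_{hG}$ from \cite[Section 4]{BGMMZ} and identify its trees.

\begin{df}
The \emph{homotopy orbit category} $\C_{hG}$ has the objects of $\C$. A morphism $A\to B$ is a pair $(f,g)$ with $g\in G$ and $f\colon gA\to B$ in $\C$, and
\[ (f,g)\circ(f',g')=(f\circ g(f'),\,gg'). \]
A family $\{(f_i,g_i)\colon A_i\to B\}$ covers if $\{f_i\colon g_iA_i\to B\}$ covers in $\C$.
\end{df}

\begin{ex}\label{polytopeorbits}
A morphism $P\to Q$ in $(\Pol{1})_{hG}$ is an element $g$ with $gP\subseteq Q$, and the covers are those of $\Pol{G}$. So $(\Pol{1})_{hG}=\Pol{G}$.
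\end{ex}

\begin{df}
Let $\tC$ have as objects the pairs $(h,A)$ with $h\in G$ and $A\in\C$. A morphism $(h',A')\to(h,A)$ is a morphism $f\colon A'\to A$ of $\C$, and a family covers if it does so in $\C$. The group acts by $g(h,A)=(gh,gA)$ on objects and as in $\C$ on morphisms. Define $\pi\colon\tC\to\C_{hG}$ by
\[ \pi(h,A)=h^{-1}A,\qquad \pi\bigl(f\colon(h',A')\to(h,A)\bigr)=\bigl(h^{-1}(f),\,h^{-1}h'\bigr). \]
\end{df}

This is a functor, because
\[ \bigl(h^{-1}(f),h^{-1}h'\bigr)\circ\bigl(h'^{-1}(f'),h'^{-1}h''\bigr)=\bigl(h^{-1}(f\circ f'),h^{-1}h''\bigr). \]
It satisfies $\pi\circ g=\pi$ for all $g\in G$. Since $h$ and $h^{-1}$ both preserve covers in $\C$, a family in $\tC$ covers if and only if its image under $\pi$ does.

\begin{lem}\label{lifting}
The functor $\pi$ induces a bijection $T_p(\tC)/G\to T_p(\C_{hG})$.
\end{lem}

\begin{proof}
The lifts of an object $B$ are the pairs $(h,hB)$, and these form a single $G$-orbit. A morphism $(f,g)\colon A\to B$ has exactly one lift with target $(h,hB)$, namely
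\[ h(f)\colon(hg,hgA)\longrightarrow(h,hB). \]
In a tree $a_0\leftarrow\dots\leftarrow a_p$, each entry of $a_j$ with $j\geq1$ comes with exactly one morphism to an entry of $a_{j-1}$. By induction on $j$, a lift of the object at the root extends uniquely to a lift of all the objects and morphisms of the tree. The lifted families cover because their images do. So the lifts of a tree correspond equivariantly to the lifts of its root, and they form a single orbit.
\end{proof}

\section{$K$-theory commutes with homotopy orbits}\label{sec:main}

In this section we define the assembly map as a composite of two maps and treat each in turn.

\begin{df}
For a finite based set $X$, let
\[ \alpha\colon EG_+\sma N_\bullet\W(X\sma\C)\longrightarrow N_\bullet\W(X\sma\tC) \]
send $(h_0,\dots,h_p;\,a_0\leftarrow\dots\leftarrow a_p)$ to the forest obtained by replacing each entry $A$ of $a_j$ by $(h_j,A)$, keeping all morphisms and labels. This map is simplicial, equivariant for the diagonal action on the source, and natural in $X$. On orbits, $\alpha$ and $\pi$ therefore induce maps of spectra
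\[ K(\C)_{hG}\xrightarrow{\ \bar\alpha\ }K(\tC)/G\xrightarrow{\ \bar\pi\ }K(\C_{hG}). \]
Their composite is the \emph{assembly map} $\asm$.
\end{df}

\begin{prop}\label{first}
The map $\bar\alpha$ is a weak equivalence at every spectrum level.
\end{prop}

\begin{proof}
Forgetting the group elements gives a functor $\W(X\sma\tC)\to\W(X\sma\C)$. It is fully faithful and surjective on objects, so its nerve is a weak equivalence. The composite of $\alpha$ with this nerve is the projection that collapses $EG$ to a point, which is also a weak equivalence. Hence so is $\alpha$.

On the source of $\alpha$, the action is free away from the basepoint because it is free on $EG$. The same holds on the target, since a nonempty forest has a root, and $g$ changes the entry $(h,A)$ at that root to $(gh,gA)$. By (F), $\alpha$ induces a weak equivalence on orbits. Now take $X=S^k_q$ and apply (R) in the variable $q$.
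\end{proof}

\begin{prop}\label{second}
The map $\bar\pi$ is $(2k-1)$-connected at each spectrum level $k\geq1$.
\end{prop}

\begin{proof}
For each $p$ we have a commutative square
\[
\begin{tikzcd}
(T_p(\tC)/G)_+\sma S^k_\bullet \ar[r,"\cong"] \ar[d] & T_p(\C_{hG})_+\sma S^k_\bullet \ar[d]\\
N_p\W(S^k_\bullet\sma\tC)/G \ar[r,"\bar\pi"] & N_p\W(S^k_\bullet\sma\C_{hG}).
\end{tikzcd}
\]
The top map is an isomorphism by Lemma~\ref{lifting}. The vertical maps are $(2k-1)$-connected by Lemma~\ref{cells}, with $H=G$ on the left and $H=1$ on the right. So the bottom map is $(2k-1)$-connected, and we apply (R) in the variable $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Propositions~\ref{first} and~\ref{second}, the map $\asm=\bar\pi\circ\bar\alpha$ is $(2k-1)$-connected at each level $k\geq1$. It is thus an isomorphism on $\pi_{n+k}$ of the $k$th spaces once $k\geq n+2$, and so it is an isomorphism on $\pi_n$ of the spectra for every $n$.
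\end{proof}

Corollary~\ref{polytopes} follows from Example~\ref{polytopeorbits}.

\begin{rmk}
Our assembly map is exactly that of \cite{BGMMZ}. For a based simplicial $G$-set $Y$, identify $(EG_+\sma Y)/G$ with the bar construction $[p]\mapsto(G^p)_+\sma Y_p$ by choosing representatives with $h_p=1$ and putting $g_j=h_{j-1}^{-1}h_j$. Then $h_j^{-1}=g_{j+1}\cdots g_p$, so $\asm$ sends $(g_1,\dots,g_p;\,a_0\xleftarrow{f_1}\cdots\xleftarrow{f_p}a_p)$ to
\begin{equation}\label{formula}
g_1\cdots g_pa_0\xleftarrow{(g_1\cdots g_p(f_1),\,g_1)}g_2\cdots g_pa_1\longleftarrow\cdots\longleftarrow g_pa_{p-1}\xleftarrow{(g_p(f_p),\,g_p)}a_p.
\end{equation}
This is the formula recorded at the end of \cite[Section 5]{BGMMZ}, evaluated on the bar construction.
\end{rmk}

\section{The trace to group homology}\label{sec:trace}

In this section we recall the trace of \cite[Section 6]{BGMMZ} and, as in \cite[Section 7]{BGMMZ}, evaluate it on the forests \eqref{formula}.

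For an abelian group $M$, write $X\otimes M=\bigoplus_{X^\circ}M$. The functor $X\mapsto X\otimes M$ determines the Eilenberg--MacLane spectrum $HM$. Applied to a simplicial abelian group, the same construction gives a spectrum with the same homotopy groups as that simplicial group.

\begin{df}
An \emph{equivariant measure} with values in a $\Z[G]$-module $M$ is an equivariant function $\mu$ from the objects of $\C$ to $M$ such that $\mu(B)=\sum_i\mu(A_i)$ for every cover $\{A_i\to B\}$.
\end{df}

Any $\Z[G]$-linear map $K_0(\C)\to M$ gives such a function. Given a labelled $p$-forest $\sigma$, write $\{A_i\}_{i\in I}$ for its last tuple $a_p$, and $x_i$ for the labels of this tuple. The equivariant map $\mu_*\colon K(\C)\to HM$ is defined by $\mu_*(\sigma)=\sum_{i\in I}x_i\otimes\mu(A_i)$. It is simplicial because, by additivity, every tuple $a_j$ of $\sigma$ gives the same sum.

\begin{proof}[Proof of Theorem~\ref{trace}]
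Let $L_\bullet$ be the bar construction computing $H_*(G;M)$. Thus $L_p=\bigoplus_{G^p}M$ is generated by symbols $[g_1|\cdots|g_p]m$. The face $d_0$ omits $g_1$, the inner faces multiply neighbours, and $d_p$ lets $g_p$ act on $m$. The inclusions
\[ \bigvee_{G^p}X\otimes M\longrightarrow\bigoplus_{G^p}X\otimes M=X\otimes L_p \]
define a map $c\colon(HM)_{hG}\to HL_\bullet$. For $X=S^k_\bullet$ with $k\geq2$, each of them includes a wedge of $(k-1)$-connected spaces into the union of their finite products, and so is $(2k-1)$-connected. By (R), $c$ is an equivalence. In particular $\pi_n\bigl((HM)_{hG}\bigr)=H_n(G;M)$.

Now let $\sigma$ be a labelled $p$-forest in $\C_{hG}$. For $i\in I$, follow the path from $A_i$ to its root, and let $g_j(i)$ be the group element in the step from $a_j$ to $a_{j-1}$. Put
\[ \tau(\sigma)=\sum_{i\in I}x_i\otimes[g_1(i)|\cdots|g_p(i)]\,\mu(A_i)\ \in\ X\otimes L_p. \]
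This is natural in $X$ and in $(\C,\mu)$. It commutes term by term with the degeneracies and with the faces $d_j$ for $j<p$. It commutes with $d_p$ because each entry $B$ of $a_{p-1}$ satisfies $\mu(B)=\sum g_p(i)\mu(A_i)$, where the possibly empty sum runs over the $i$ lying over that entry. So $\tau$ gives a map $K(\C_{hG})\to HL_\bullet$, and we set $\tr=c^{-1}\circ\tau$.

In the forest \eqref{formula}, the last tuple is $a_p$ and $g_j(i)=g_j$ for all $i$. Therefore $\tau\circ\asm=c\circ(\mu_*)_{hG}$ on simplices, which gives $\tr\circ\asm=(\mu_*)_{hG}$.
\end{proof}

\end{document}
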